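\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\begin{document}

\title[Kloosterman sums with prime arguments]{A short proof of cancellation
over primes for Kloosterman sums modulo a prime power}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Liu, Shparlinski and Zhang have shown that Kloosterman sums modulo a high
power $q$ of an odd prime, summed over prime arguments up to
$X>q^\varepsilon$, admit a saving $q^{-c\varepsilon^3}$, and that a similar
saving holds for bilinear sums. We give a short self-contained proof of these
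results, with the same ranges, savings and uniformity. Korobov's bound on Weyl
sums, the Vinogradov mean value theorem behind it, and Konyagin's bound for
polynomial congruences are all replaced by one elementary count of solutions
to congruences with power sums.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Write $e(x)=e^{2\pi ix}$. The normalised Kloosterman sums modulo $q$ are
$$
\cK(m,n;q)=q^{-1/2}\sum_{\substack{b\bmod q\\ \gcd(b,q)=1}}
e\left(\frac{mb+n\overline b}{q}\right),
$$
with $\overline b$ the inverse of $b$ modulo $q$. The size of a single sum is
governed by the Weil bound~\cite[Corollary~11.12]{IwKow}. We are concerned
with the cancellation in $\cK(\ell,a;q)$ as $\ell$ varies over the primes up
to $X$.

For a prime modulus there is a power saving once $X\ge q^{3/4+\varepsilon}$,
see Blomer, Fouvry, Kowalski, Michel and Mili\'cevi\'c~\cite{BFKMM}. For a
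high power of an odd prime, Liu, Shparlinski and Zhang~\cite{LSZ2} have
reached the range $X>q^\varepsilon$, by combining the Vaughan identity with a
bound on bilinear sums.

The source of cancellation in~\cite{LSZ2} is an estimate imported
from~\cite{LSZ1}. It rests on a bound of Korobov~\cite[Theorem~2]{Korob} for
Weyl sums, and thus on the Vinogradov mean value theorem. Korobov's bound
involves the number of zeros, modulo a prime power, of high derivatives of the
phase. These are counted in~\cite{LSZ1} by means of a theorem of
Konyagin~\cite{Kon} and a study of the $p$-adic orders of the derivatives. To
apply the result, the bilinear sum is cut in~\cite{LSZ2} into progressions in
both variables, and hyperbolic domains are then treated by Fourier completion.

Here we give a proof which needs none of these steps. Apart from standard
facts such as Hensel's lemma, Newton's identities, the size of a quadratic
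Gauss sum and the divisor bound, everything we use is proved below.

\subsection{Main results}
Throughout, $p$ is an odd prime, $q=p^k$, the integer $a$ is coprime to $p$,
and $\alpha_m,\beta_n$ are complex numbers of modulus at most $1$. Constants
implied by $\ll$ and $O$ may depend on the parameters $\lambda$, $\varepsilon$
and $d$, but never on $p$, $k$ or $a$. We put
$$
\rho(\lambda)=10^{-10}\lambda^3 .
$$
The three statements below contain Theorem~1.1, Corollary~1.2 and Theorem~1.3
of~\cite{LSZ2}, respectively (in the first, take $Y=MN$).

\begin{theorem}\label{thm:bil}
For every $0<\lambda<1$ there is a number $k_0(\lambda)$ such that, whenever
$k\ge k_0(\lambda)$, $M,N\ge q^\lambda$ and $Y>0$,
$$
\sum_{\substack{m\le M,\ n\le N\\ mn\le Y}}\alpha_m\beta_n\cK(mn,a;q)
\ll_\lambda MNq^{-\rho(\lambda)/2}.
$$
\end{theorem}

\begin{cor}\label{cor:hyp}
If $0<\lambda<1$, $k\ge k_0(\lambda)$, $U,V\ge q^\lambda$ and $0<X\le q$, then
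$$
\sum_{\substack{m\ge U,\ n\ge V\\ mn\le X}}\alpha_m\beta_n\cK(mn,a;q)
\ll_\lambda Xq^{-\rho(\lambda)/3}.
$$
\end{cor}

\begin{theorem}\label{thm:primes}
If $0<\varepsilon<1$, $k\ge k_0(\varepsilon/3)$ and
$q^\varepsilon\le X\le q$, then
$$
\sum_{\substack{\ell\le X\\ \ell\ \mathrm{prime}}}\cK(\ell,a;q)
\ll_\varepsilon Xq^{-\rho(\varepsilon)/100}.
$$
\end{theorem}

The simplification comes from counting solutions of congruences modulo a power
$Q$ of $p$, close to $q$, instead of solutions of equations. A shift of the
argument by $Q^{1/d}uv$, with $d$ of order $1/\lambda$, produces a double sum
over $u$ and $v$ whose phase is a bilinear pairing on a finite group of order
at most $Q^{d/2}$. To obtain cancellation it is then enough to show that
certain power sums take each value in this group with probability noticeably
below $Q^{-d/4}$. This is far from the best conceivable bound, so a crude
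argument suffices. We confine the variables to multiples of $Q^{1/j}$ for
successive $j$, and gain the same factor $Q^{-1/3}$ at every step.

The individual devices are known. The shift by a product and the double use of
H\"older's inequality belong to Vinogradov's method,
see~\cite[Section~8.5]{IwKow}. For that method with prime power moduli, see
Karatsuba~\cite{Kar1}, Korobov~\cite{Korob} and, closest to our
Section~\ref{sec:short}, Korolev~\cite{Korol} and Banks and
Shparlinski~\cite{BaSh}; the last two papers appeal to the mean value theorem
over the integers. Our count, Lemma~\ref{lem:mean}, is a weak congruence
analogue of that theorem, and its proof adapts the iteration of
Linnik~\cite{Lin} and Karatsuba~\cite{Kar2}. We separate the variables by the
broad--narrow dichotomy of Bourgain and Guth~\cite{BoGu}, as Cook, Hughes, Li,
Mudgal, Robert and Yung~\cite{CHLMRY} do in their version of Karatsuba's
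argument. Iterating directly on congruences modulo a power of $p$ is also a
feature of Wooley's work~\cite{Woo}. The $p$-adic expansion of the square root
is used as in~\cite{Khan,LSZ1}, and the Cauchy inequality and the Vaughan
identity as in~\cite{LSZ2}. Our contribution is the short route through the
moduli $Q^{1/j}$. We make no attempt to keep $k_0(\lambda)$ small; its size is
also unspecified in~\cite{LSZ2}.

\section{Preliminaries}

We write $\E$ and $\Pr$ for the average and the probability with respect to
the uniform measure on a finite set. For a $p$-adic integer $z\in\Z_p$, both
$e(z/q)$ and $\gcd(z,q)$ are defined through the residue of $z$ modulo $q$.

\subsection{Evaluation of Kloosterman sums}
We use Sali\'e's classical formula (compare~\cite[Equation~(12.39)]{IwKow}) in
the following form.

\begin{lemma}\label{lem:salie}
For $k\ge2$ we have
$$
\cK(n,a;q)=\sum_{\substack{w\in\Z_p^*\\ w^2=an}}\gamma(w)e(2w/q),
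$$
where $|\gamma(w)|=1$ and $\gamma(w)$ depends only on $q$ and on $w\bmod p$.
\end{lemma}

\begin{proof}
After a change of variable the summands are $e((b+an\overline b)/q)$. Replace
$b$ by $b(1+p^{k-1}z)$ and average over $z\bmod p$. Only the $b$ with
$b^2\equiv an \pmod p$ survive. By Hensel's lemma, these are uniquely of the
form $b\equiv wu^2 \pmod q$, with $w$ as in the statement and $u$ a residue
modulo $q$ with $u\equiv1\pmod p$. Then $b+an\overline b\equiv 2w+wv^2$, where
$v=u-\overline u$ runs once through the multiples of $p$ modulo $q$. This
gives the formula with the normalised Gauss sum
$$
\gamma(w)=p^{-(k-2)/2}\sum_{y\bmod p^{k-2}}e(wy^2/p^{k-2}),
$$
which has modulus $1$ and does not change when $w$ is multiplied by the square
of a unit.
\end{proof}

In particular, the real numbers $\cK(n,a;q)$ have modulus at most $2$, vanish
for $p\mid n$, and satisfy $\cK(mn,a;q)=\cK(n,am;q)$ for $p\nmid m$.

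\subsection{Congruences with power sums}
We begin with a version of Linnik's lemma~\cite{Lin}.

\begin{lemma}\label{lem:linnik}
Let $L\mid H$ be powers of $p$ and let $b_1,\ldots,b_j$ be distinct modulo
$L$. Let $(z_1,\ldots,z_j)$ range over the tuples modulo $H^j$ with
$z_i\equiv b_i\pmod L$. Then, for any integers $t_1,\ldots,t_j$,
$$
\Pr\bigl[z_1^\nu+\cdots+z_j^\nu\equiv t_\nu \bmod H^\nu,\ 1\le\nu\le j\bigr]
\le (j!)^jL^{j^2}H^{-j(j+1)/2}.
$$
\end{lemma}

\begin{proof}
The congruences leave $H^{j(j-1)/2}$ possible values for the vector of the $j$
power sums modulo $H^j$. If two tuples $(z_i)$ and $(z_i')$ give the same
vector, then Newton's identities yield
$$
j!\prod_{i=1}^j(y-z_i)\equiv j!\prod_{i=1}^j(y-z_i')\pmod{H^j}
$$
for all $y$. Take $y=z_h'$. As $L\nmid z_h'-z_i$ for $i\ne h$, we find that
$H^j$ divides $j!L^{j-1}(z_h'-z_h)$. Hence each vector arises from at most
$(j!L^{j-1})^j$ of the $(H^j/L)^j$ tuples, and the bound follows.
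\end{proof}

Now fix an integer $D\ge3$, put $d=10D$, let $Q>1$ be a power of $p^{12\,d!}$
and put $R=Q^{2/D}$. This choice of $Q$ makes all the moduli below powers of
$p$. For $D\le j\le d$, let $\cX_j$ be the set of multiples of $Q^{1/j}$ in
$[0,R)$, and for a positive integer $r$ let
$$
J_j(r)=\E_g\Bigl|\E_{x\in\cX_j}e(g(x)/Q)\Bigr|^{2r},
$$
where $g(x)=g_0+\cdots+g_dx^d$ ranges over all polynomials of degree at most
$d$ over $\Z/Q\Z$. For a tuple $\mathbf x$ of any even length $2r$, write
$$
s_\nu(\mathbf x)=x_1^\nu+\cdots+x_r^\nu-x_{r+1}^\nu-\cdots-x_{2r}^\nu .
$$
For any integers $t_1,\ldots,t_d$ we have
\begin{equation}\label{eq:prob}
\Pr_{\mathbf x\in\cX_j^{2r}}
\bigl[s_\nu(\mathbf x)\equiv t_\nu\bmod Q,\ 1\le\nu\le d\bigr]\le J_j(r).
\end{equation}
Indeed, by orthogonality, the left side is obtained by inserting the factor
$e(-\sum_{\nu\ge1} g_\nu t_\nu/Q)$ in the average defining $J_j(r)$.

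\begin{lemma}\label{lem:mean}
We have $J_d(4d^2)\ll_d Q^{-3D}$.
\end{lemma}

\begin{proof}
We show that
\begin{equation}\label{eq:step}
J_{j+1}(r+j)\ll Q^{-1/3}J_j(r)\qquad(D\le j<d,\quad 3d^2\le r\le4d^2).
\end{equation}
Starting from $J_D(3d^2)\le1$, the $9D$ steps add less than $d^2$ to $r$.
Since $J_d(r)$ is non-increasing in $r$, this proves the lemma.

Put $H=Q^{1/(j(j+1))}$, $L=H^{1/12}$ and $Z=R/H^j$. Then $\cX_{j+1}$ and
$\cX_j$ consist of multiples of $H^j$ and of $H^{j+1}$, respectively, and
$H^j\mid Z$. Given $g$ and $m\mid H$, let
$$
F(b,m)=\E_{\substack{0\le z<Z\\ z\equiv b\bmod m}}e\bigl(g(H^jz)/Q\bigr),
\qquad F=F(0,1).
$$
The substitution $g(x)\mapsto g(x+cH^j)$ permutes the polynomials, so
\begin{equation}\label{eq:moments}
\E_g|F|^{2r+2j}=J_{j+1}(r+j),\qquad \E_g|F(c,H)|^{2r}=J_j(r)
\end{equation}
for $0\le c<H$.

Let $\Phi=\max_c|F(c,H)|\le1$. Each $F(b,L)$ is an average of some of the
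$F(c,H)$, and $F$ is the average of the $F(b,L)$, so all these have modulus at
most $\Phi$. If fewer than $j$ classes $b\bmod L$ satisfy
$|F(b,L)|\ge|F|/2$, then $|F|\le j\Phi/L+|F|/2$, and so $|F|\ll\Phi/L$.
Otherwise $|F|^j\ll|F(b_1,L)\cdots F(b_j,L)|$ for some distinct classes
$b_1,\ldots,b_j$. In both cases
\begin{equation}\label{eq:split}
|F|^{2r+2j}\ll\sum_{c=0}^{H-1}|F(c,H)|^{2r}
\Bigl(L^{-2r}+\sum_{\mathbf b}\prod_{i=1}^j|F(b_i,L)|^2\Bigr),
\end{equation}
where $\mathbf b$ runs over the at most $L^j$ tuples of distinct classes
modulo $L$.

Fix $c$ and $\mathbf b$, and write $g(x)$ in powers of $x-cH^j$. By
orthogonality, the average
$$
I=\E_g|F(c,H)|^{2r}\prod_{i=1}^j|F(b_i,L)|^2
$$
is the probability that
$$
s_\nu(\mathbf x)+H^{j\nu}s_\nu(\mathbf z)\equiv0\pmod Q\qquad(1\le\nu\le d),
$$
where $\mathbf x\in\cX_j^{2r}$, and $\mathbf z$ ranges over the integer points
of $[-c,Z-c)^{2j}$ with $z_i\equiv z_{j+i}\equiv b_i-c\pmod L$. For $\nu\le j$,
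both $Q$ and $s_\nu(\mathbf x)$ are divisible by $H^{(j+1)\nu}$. Every solution
therefore satisfies
$$
s_\nu(\mathbf z)\equiv0\pmod{H^\nu}\qquad(1\le\nu\le j).
$$
Since $H^j\mid Z$, Lemma~\ref{lem:linnik} applies for each choice of
$z_{j+1},\ldots,z_{2j}$, and shows that this condition on $\mathbf z$ has
probability $O(L^{j^2}Q^{-1/2})$. For each such $\mathbf z$, the probability
over $\mathbf x$ is at most $J_j(r)$, by~\eqref{eq:prob}. Thus
$I\ll L^{j^2}Q^{-1/2}J_j(r)$.

Averaging~\eqref{eq:split} over $g$ and using~\eqref{eq:moments}, we obtain
$$
J_{j+1}(r+j)\ll H\bigl(L^{-2r}+L^{j(j+1)}Q^{-1/2}\bigr)J_j(r).
$$
Here $L^{j(j+1)}=Q^{1/12}$. Also $H\le Q^{1/12}$ as $j\ge3$, and
$L^{2r}\ge Q^{1/2}$ as $r\ge3j(j+1)$. This gives~\eqref{eq:step}.
\end{proof}

\subsection{Short exponential sums}\label{sec:short}
We keep the above notation, and put $P=Q^{1/d}$ and $T=R/P$, so that
$\cX_d=\{Pu:0\le u<T\}$.

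\begin{lemma}\label{lem:double}
If $c_1,\ldots,c_d$ are integers with $\gcd(c_\nu,Q)\le\Delta$, then
$$
W=\E_{0\le u,v<T}e\Bigl(\frac1Q\sum_{\nu=1}^dc_\nu(Puv)^\nu\Bigr)
$$
satisfies $|W|^{64d^4}\ll_d\Delta^dQ^{-D}$.
\end{lemma}

\begin{proof}
Let $r=4d^2$ and $J=J_d(r)$. The function
$$
f(\xi)=\E_{x\in\cX_d}e\bigl((\xi_1x+\cdots+\xi_dx^d)/Q\bigr)
$$
is well defined on the group $G=\prod_{\nu=1}^d\Z/P^{d-\nu}\Z$, of order
$Q^{(d-1)/2}\le Q^{5D}$, and $\E_{\xi\in G}|f(\xi)|^{2r}=J$. The endomorphism
$C\colon(\xi_\nu)\mapsto(c_\nu\xi_\nu)$ of $G$ has a kernel of size at most
$\Delta^d$. As $\mathbf v$ ranges over $\{0,\ldots,T-1\}^{2r}$, the vector
$\mathbf s(\mathbf v)=(s_\nu(\mathbf v))_{\nu\le d}$ takes each value in $G$
with probability at most $J$, by~\eqref{eq:prob} with $\mathbf x=P\mathbf v$.

By H\"older's inequality in $u$,
$$
|W|^{2r}\le\E_u\Bigl|\E_v e\Bigl(\frac1Q\sum_{\nu=1}^dc_\nu(Puv)^\nu\Bigr)
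\Bigr|^{2r}=\E_{\mathbf v}f(C\mathbf s(\mathbf v)).
$$
A second application, now in $\mathbf v$, gives
$$
|W|^{4r^2}\le\E_{\mathbf v}|f(C\mathbf s(\mathbf v))|^{2r}
\le J\sum_{\xi\in G}|f(C\xi)|^{2r}\le\Delta^d|G|J^2 .
$$
Finally, $|G|J^2\ll Q^{5D-6D}$ by Lemma~\ref{lem:mean}.
\end{proof}

We now treat sums of Kloosterman sums and their correlations together.

\begin{lemma}\label{lem:short}
For every $0<\lambda<1$ there is a number $k_0(\lambda)$ with the following
property. Let $k\ge k_0(\lambda)$, and let $\varphi(n)$ be either
$\cK(n,a;q)$ or $\cK(n,a;q)\cK(n,a';q)$, where $p\nmid a'$ and
$\gcd(a-a',q)\le q^{1/40}$. Then, for all $N>0$,
$$
\sum_{n\le N}\varphi(n)\ll_\lambda Nq^{-\rho(\lambda)}+q^{\lambda/2}.
$$
\end{lemma}

\begin{proof}
Take $D=\lceil10/\lambda\rceil$, so that $d\le110/\lambda$, and let
$k_0(\lambda)=480\,d!$. Let $Q$ be the least power of $p^{12\,d!}$ with
$Q\ge q$. Then $Q/q\le q^{1/40}$. For $0\le u,v<T$ we have
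$0\le Puv<Q^{4/D}\le q^{\lambda/2}$, and since $|\varphi|\le4$,
\begin{equation}\label{eq:shift}
\sum_{n\le N}\varphi(n)=\sum_{n\le N}\E_{0\le u,v<T}\varphi(n+Puv)
+O(q^{\lambda/2}).
\end{equation}
The inner average vanishes if $p\mid n$, so fix $n$ with $p\nmid n$.

The numbers $4^\nu\binom{1/2}{\nu}$ are nonzero integers. Hence, for
$p\mid t$, the series
$$
\sigma(t)=\sum_{\nu\ge0}\binom{1/2}{\nu}(t/n)^\nu
$$
converges in $\Z_p$, with $\sigma(t)\equiv1\pmod p$ and $\sigma(t)^2=1+t/n$.
Multiplication by $\sigma(t)$ thus maps the square roots of $an$ bijectively
to those of $a(n+t)$ and preserves their classes modulo $p$; the same holds
for $a'$. By Lemma~\ref{lem:salie}, $\varphi(n+t)$ is a sum of at most four
terms $\theta\,e(h\sigma(t)/q)$, where $|\theta|=1$ and neither $\theta$ nor
$h$ depends on $t$. In the first case $h=2w$ is a unit. In the second case
$h=2(w+w')$ with
$$
(w+w')(w-w')=(a-a')n.
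$$
Either way, $\gcd(h,q)\le q^{1/40}$.

For $t=Puv$, the terms of $\sigma(t)$ with $\nu>d$ vanish modulo $q$. So the
average of $e(h\sigma(Puv)/q)$ equals $e(h/q)W$, with $W$ as in
Lemma~\ref{lem:double} and
$$
c_\nu\equiv\frac Qq\,h\binom{1/2}{\nu}n^{-\nu}\pmod Q,\qquad
\gcd(c_\nu,Q)\ll\frac Qq\gcd(h,q)\le q^{1/20}.
$$
That lemma gives $|W|^{64d^4}\ll q^{d/20-D}=q^{-d/20}$, that is,
$W\ll q^{-1/(1280d^3)}$. As $1280\cdot110^3<10^{10}$, each inner average
in~\eqref{eq:shift} is $O(q^{-\rho(\lambda)})$.
\end{proof}

\subsection{Vaughan identity}
Let $\Lambda$ and $\mu$ be the von Mangoldt and M\"obius functions. Given
$U\ge1$, write $\Lambda=\Lambda_0+\Lambda_1$ and $\mu=\mu_0+\mu_1$, where the
index $0$ denotes the restriction to $[1,U]$. In terms of Dirichlet
convolution, Vaughan's identity~\cite{Vau} reads
\begin{equation}\label{eq:vaughan}
\Lambda=\Lambda_0+\mu_0*\log-(\mu_0*\Lambda_0)*1+(\mu_1*1)*\Lambda_1 .
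\end{equation}
It holds because $\mu_1*1*\Lambda_1=\Lambda_1-\mu_0*1*\Lambda_1$ and
$1*\Lambda_1={\log}-1*\Lambda_0$.

\section{Proofs of the main results}

Below, $k_0(\lambda)$ is as in Lemma~\ref{lem:short} and $\rho=\rho(\lambda)$.

\subsection{Proof of Theorem~\ref{thm:bil}}
Denote the sum by $S$. The terms with $p\mid m$ vanish, so the Cauchy
inequality in $n$ gives
$$
|S|^2\le N\sum_{\substack{m_1,m_2\le M\\ p\nmid m_1m_2}}
\Biggl|\sum_{n\le\min\{N,Y/m_1,Y/m_2\}}\cK(n,am_1;q)\cK(n,am_2;q)\Biggr|.
$$
If $\gcd(m_1-m_2,q)\le q^{1/40}$, then the inner sum is $O(Nq^{-\rho})$, by
Lemma~\ref{lem:short} and since $N\ge q^\lambda$. Otherwise $m_1$ and $m_2$
are congruent modulo the least power of $p$ exceeding $q^{1/40}$. There are at
most $M(Mq^{-1/40}+1)\ll M^2q^{-\rho}$ such pairs, and for each the inner sum
has modulus at most $4N$. Hence $|S|^2\ll M^2N^2q^{-\rho}$. \qed

\subsection{Proof of Corollary~\ref{cor:hyp}}
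Divide the sum into $O(\log q)$ parts $M\le m<2M$, where $M=2^iU\le X/V$ and
$i\ge0$. In such a part $n\le X/M$, and $X/M\ge V\ge q^\lambda$. We set the
weights equal to zero outside the relevant ranges and apply
Theorem~\ref{thm:bil} with $(2M,X/M,X)$ in place of $(M,N,Y)$. The total is
$O(Xq^{-\rho/2}\log q)$, which is $O(Xq^{-\rho/3})$. \qed

\subsection{Proof of Theorem~\ref{thm:primes}}
Take $\lambda=\varepsilon/3$ and $U=X^{1/3}\ge q^\lambda$. For $1\le Y\le X$,
let $\Sigma_1,\ldots,\Sigma_4$ be the contributions of the four terms
of~\eqref{eq:vaughan} to $\sum_{n\le Y}\Lambda(n)\cK(n,a;q)$. Trivially,
$\Sigma_1\ll U\log q$.

The functions $\mu_0$ and $\mu_0*\Lambda_0$ are supported on $[1,U^2]$, and
$|(\mu_0*\Lambda_0)(m)|\le\log m$. We remove the logarithm in $\Sigma_2$ by
partial summation and apply Lemma~\ref{lem:short}, getting
\begin{align*}
|\Sigma_2|+|\Sigma_3|
&\ll\log q\sum_{\substack{m\le U^2\\ p\nmid m}}\ \max_{N\le X/m}
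\Bigl|\sum_{n\le N}\cK(n,am;q)\Bigr|\\
&\ll\bigl(Xq^{-\rho}+U^2q^{\lambda/2}\bigr)(\log q)^2
\ll Xq^{-\rho}(\log q)^2 .
\end{align*}

The functions $\mu_1*1$ and $\Lambda_1$ vanish on $[1,U]$. They are bounded by
the divisor function and by the logarithm, so both are $O(q^{\rho/50})$ on
$[1,q]$. Corollary~\ref{cor:hyp} therefore gives
$\Sigma_4\ll Xq^{-\rho/3+\rho/25}$.

Squares and higher powers of primes contribute $O(X^{1/2}\log q)$. Since
$\rho/3-\rho/25>27\rho/100=\rho(\varepsilon)/100$, we conclude that
$$
\sum_{\substack{\ell\le Y\\ \ell\ \mathrm{prime}}}\cK(\ell,a;q)\log\ell
\ll_\varepsilon Xq^{-\rho(\varepsilon)/100}
$$
uniformly for $Y\le X$. Partial summation removes the factor $\log\ell$ and
completes the proof. \qed

\end{document}
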